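\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}

\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mr}{\mathrm}
\newcommand{\Ver}{\mathrm{Ver}^2_{X/k}}
\newcommand{\SU}{\mathrm{SU}^2}

\title[An elementary bound for the Verschiebung]{An elementary proof of the Hoshi--Wakabayashi bound on the degree of the generalized Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the upper bound of Hoshi and Wakabayashi for the generic degree of Frobenius pull-back on rank two stable bundles with trivial determinant. The proof takes the leading term of the $p$-curvature and counts monomials in three variables.
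\end{abstract}

\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification}: Primary 14H60, Secondary 14D20.}
\footnotetext{Key words: stable bundle, generalized Verschiebung, $p$-curvature, Higgs field.}
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g>1$ over an algebraically closed field $k$ of characteristic $p>2$, and let $F:X\to X^{(1)}$ be its relative Frobenius morphism. The {\it generalized Verschiebung} is the rational map
\[
\Ver:\SU_{X^{(1)}/k}\dashrightarrow \SU_{X/k},\qquad [\mcF]\mapsto[F^*(\mcF)],
\]
between the moduli spaces of rank $2$ stable bundles with trivial determinant. It is dominant and generically finite, and we are concerned with its degree.

For a general curve of genus $2$, this degree is $(p^3+2p)/3$, by Osserman \cite{Os} and Lange--Pauly \cite{LP}. Hoshi and Wakabayashi \cite{HW} bounded it in higher genus. They embed the generic fiber in a Quot scheme, lift to characteristic $0$, and, following an idea of Joshi, apply Holla's form of the Vafa--Intriligator formula \cite{Ho}. More recently, Kondo and Wakabayashi \cite{KW} reduced the degree for a general curve to a combinatorial count, using the theory of dormant opers of higher level and their degenerations. Zhang \cite{Zh} evaluated this count in closed form. His formula, together with semicontinuity in $X$, implies all the numerical bounds below. Our contribution is a proof of the theorem of \cite{HW} that needs none of these enumerative theories.

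\begin{intthm}[= Theorem \ref{Tmain}]\label{TA}
For every $X$ as above with $p+1>g$, we have
\[
\deg(\Ver)\le p^{g-1}\cdot\sum_{\theta=1}^{2p-1}\frac{1}{\sin^{2g-2}(\frac{\pi\theta}{2p})}
\ \left(=\sum_{\zeta^{2p}=1,\ \zeta\ne1}\frac{(-4p\zeta)^{g-1}}{(\zeta-1)^{2g-2}}\right).
\]
\end{intthm}

We shall prove directly, on the given curve, that
\begin{equation}\label{Epoly}
\deg(\Ver)\le\left(\frac{p^3-p}{3}+\frac{(p+1)^2}{2}\right)^{g-1}.
\end{equation}
For $p+1>g$, the terms $\theta=1$ and $\theta=2p-1$ of the bound in Theorem \ref{TA} already add up to more than this. A short supplement (Corollary \ref{Call}) removes the hypothesis $p+1>g$.

The argument runs as follows. The fiber of $\Ver$ over a general bundle $\mcE$ consists of connections on $\mcE$ with vanishing $p$-curvature. Taking leading terms replaces its coordinate ring by an algebra of the same dimension, over which the universal Higgs field $\phi$ satisfies $\phi^p=0$. We then set the $3g-3$ coefficients of $\det(\phi)$ equal to zero, three at a time. The power series expansion of $\phi^p=0$ at a point of $X$ bounds the factor by which the dimension drops at each step. What remains after $g-1$ steps is bounded by B\'ezout's theorem for quadrics.

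Several ingredients come from earlier work. The leading term of the $p$-curvature was used by Mochizuki \cite{Mo}, Laszlo--Pauly \cite{LasP}, and Joshi--Pauly \cite{JP}. Closest to our setting is the paper of Pauly and Pham \cite{PP}, who study connections on a fixed very stable bundle and regard $\deg(\Ver)$ as the length of the scheme of those with vanishing $p$-curvature. They show that $\deg(\Ver)<p^{3g-3}$, which gives Theorem \ref{TA} only for $g=2$. Lemma \ref{Lvs} is the rank $2$ case of Laumon's theorem that a general bundle is very stable \cite[Proposition 3.5]{Lau}. We prove it by the usual dimension count, which also appears in \cite{HW}. The monomials in Lemma \ref{Lmon} are those that occur in the arc space of a fat point, as studied by Levi \cite{Le} and Bruschek--Mourtada--Schepers \cite{BMS}. The step that appears to be new is their use in Proposition \ref{Pbound}.

\subsection*{Notation and Conventions}

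We keep $k$, $X$, $g$, and $F$ as above, and write $p=2m+1$ and $\Omega:=\Omega_{X/k}$. A finite-dimensional $k$-vector space $W$ is also regarded as an affine space, with graded coordinate ring $k[W]:=\mr{Sym}(W^\vee)$. A statement holds for a {\it general} bundle if it holds at every $k$-point of a dense open subset of $\SU_{X/k}$. The curve $X$ is never assumed to be general or ordinary.

\section{Preliminaries on the generalized Verschiebung}

\subsection{}\label{SSmod}

We use the following standard facts. The variety $\SU_{X/k}$ is irreducible of dimension $3g-3$. It represents the \'etale sheafification of its moduli functor, because in its GIT construction the stable locus is a principal $\mr{PGL}$-bundle over the quotient (cf.\ \cite{Ma}). In particular, for a finite $k$-scheme $T$, its $T$-points are the isomorphism classes of rank $2$ bundles on $X\times T$ with stable fibers and trivial determinant. The same holds for $X^{(1)}$.

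The bundles with stable pull-back under $F$ form a dense open subset of $\SU_{X^{(1)}/k}$, on which $\Ver$ is a dominant morphism (cf.\ \cite{MS}, \cite[Theorem A.6]{Os}). Its source and target have the same dimension, so it is finite and flat over a dense open subset of the target. Thus its scheme-theoretic fiber over a general bundle has length $\deg(\Ver)$.

\subsection{}\label{SScan}

Let $T$ be a $k$-scheme and $\mcF$ a vector bundle on $X^{(1)}\times T$. Its Frobenius pull-back carries a canonical connection relative to $T$, which equals $d$ in any local frame coming from $\mcF$. This connection has vanishing $p$-curvature, and its sheaf of horizontal sections is $\mcF$. This is the easy direction of Cartier descent \cite[Theorem 5.1]{Ka}, and it is the only direction we need.

\section{Relationship with Higgs fields}

\subsection{}

For a rank $2$ stable bundle $\mcE$ on $X$ with trivial determinant, put
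\[
W:=H^0(X,\mcE nd^0(\mcE)\otimes\Omega),\qquad H:=H^0(X,\Omega^{\otimes2}),
\]
where $\mcE nd^0$ denotes traceless endomorphisms. Note that $\dim H=3g-3$. Let $\phi\in W\otimes W^\vee\subseteq W\otimes k[W]$ be the universal Higgs field, and put $q:=-\det(\phi)\in H\otimes k[W]$. By the Cayley--Hamilton theorem,
\begin{equation}\label{ECH}
\phi^p=q^m\phi,\qquad \phi^{p+1}=q^{m+1}\cdot\mr{id}.
\end{equation}
For a quotient algebra $B$ of $k[W]$, we write $\phi_B$ and $q_B$ for the images of $\phi$ and $q$ in $W\otimes B$ and $H\otimes B$.

\begin{prop}\label{Palg}
If $\mcE$ is general, then $k[W]$ has a graded quotient algebra $A$ such that $\dim_k A=\deg(\Ver)$ and $\phi_A^p=0$.
\end{prop}

\begin{proof}
Let $Z=\mr{Spec}(R)$ be the fiber of $\Ver$ over $[\mcE]$. By \S\,\ref{SSmod}, we have $\dim_kR=\deg(\Ver)$, and $Z$ classifies a bundle $\mcF$ on $X^{(1)}\times Z$ with trivial determinant whose Frobenius pull-back is isomorphic to $\mcE\otimes_kR$. Fix such an isomorphism, and let $\nabla$ be the resulting canonical connection on $\mcE\otimes_kR$. The line bundle $\det(\mcE)\otimes_kR$ has a horizontal global generator. Any two global generators differ by a unit of $R$, so all of them are horizontal. Hence, if $\nabla_0$ is the restriction of $\nabla$ to one closed point of $Z$, the difference $\nabla-\nabla_0\otimes1$ is traceless. It is therefore an element of $W\otimes R$, that is, a morphism $Z\to W$.

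For any finite $k$-scheme $T$ and any morphism $T\to Z$, the composite $T\to W$ determines $\nabla_T$. This determines $\mcF_T$ by \S\,\ref{SScan}, and hence $T\to Z$ by \S\,\ref{SSmod}. So the finite morphism $Z\to W$ is injective on points and on tangent vectors, and is a closed immersion. Write $R=k[W]/J$, so that $\nabla=\nabla_0+\phi_R$. Let $J^{\mr{top}}$ be the ideal of highest-degree forms of elements of $J$, and put $A:=k[W]/J^{\mr{top}}$. This is the associated graded algebra of $R$ for the filtration by degree, so $\dim_kA=\dim_kR$.

Let $U\subseteq X$ be an affine open subset with an \'etale coordinate $t$ and a frame of $\mcE$. Put $\partial:=d/dt$, write $\nabla_0(\partial)=\partial+M$, and regard $\phi$ as a matrix over $\mcO(U)\otimes k[W]$. Since $\partial^p=0$ and $\nabla$ has vanishing $p$-curvature, the matrix
\[
(\partial+M+\phi)^p(\mr{id})
\]
has entries in $\mcO(U)\otimes J$. The operator $\partial+M$ preserves the grading of $k[W]$, while $\phi$ has degree $1$. So this matrix is $\phi^p$ plus terms of degree less than $p$. Expanding in a $k$-basis of $\mcO(U)$ shows that $\phi^p$ has entries in $\mcO(U)\otimes J^{\mr{top}}$.
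\end{proof}

\subsection{}

For an effective divisor $D$ on $X$, let $W_D\subseteq W$ be the subspace of Higgs fields vanishing along $D$.

\begin{lemma}\label{Lvs}
If $\mcE$ is general, then $\det(\varphi)\neq0$ for every nonzero $\varphi\in W$.
\end{lemma}

\begin{proof}
Suppose that $\varphi\ne0$ and $\det(\varphi)=0$, so that $\varphi^2=0$. Then $\mcN:=\mr{Ker}(\varphi)$ is a line subbundle, of degree $-d<0$ by stability, and $\varphi$ induces a nonzero map $\mcN^\vee\cong\mcE/\mcN\to\mcN\otimes\Omega$. Thus $\mcN^{\otimes2}\otimes\Omega$ comes from an effective divisor of degree $2g-2-2d$. It follows that $d\le g-1$ and, since squaring is a finite morphism on Picard varieties, that $\mcN$ varies in a family of dimension at most $2g-2-2d$.

For each $\mcN$, the nonsplit extensions of $\mcN^\vee$ by $\mcN$, up to scalars, form the projective space of $H^1(X,\mcN^{\otimes2})$, which has dimension $2d+g-2$. So the stable bundles admitting such a $\varphi$ lie in finitely many families of dimension at most $3g-4<\dim\SU_{X/k}$.
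\end{proof}

\begin{lemma}\label{Lpts}
There are distinct points $x_1,\dots,x_{g-1}\in X(k)$ such that, for general $\mcE$ and every divisor $D$ with $0\le D\le x_1+\dots+x_{g-1}$,
\[
\dim W_D\le3g-3-2\deg(D).
\]
\end{lemma}

\begin{proof}
Choose the points so that $\mcO_X(2\sum x_i)\not\cong\Omega$. Once the other points are fixed, this excludes only finitely many $x_1$. The line bundle $\Omega^\vee(2D)$ then has negative degree or is nontrivial of degree $0$. By Serre duality and Riemann--Roch,
\[
h^0(\Omega^{\otimes2}(-2D))=3g-3-2\deg(D).
\]
The morphism $\det:W_D\to H^0(X,\Omega^{\otimes2}(-2D))$ vanishes only at the origin, by Lemma \ref{Lvs}. Hence the dimension of its source is at most that of its target.
\end{proof}

\section{Computation via a monomial filtration}

\subsection{}

We now bound the dimension of $A$. By Lemma \ref{Lpts}, the following proposition applies with $\delta=2$, and this case is all that Theorem \ref{TA} requires.

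\begin{prop}\label{Pbound}
Let $\delta$ be an integer and let $x_1,\dots,x_{g-1}\in X(k)$ be distinct points. Suppose that $\dim W_D\le3g-3-\delta\deg(D)$ for general $\mcE$ and all $D$ with $0\le D\le x_1+\dots+x_{g-1}$. Then
\[
\deg(\Ver)\le\left(\frac{p^3-p}{3}+\frac{(p+1)^2}{2^{\delta-1}}\right)^{g-1}.
\]
\end{prop}

\begin{proof}
Fix a general $\mcE$, take $A$ from Proposition \ref{Palg}, and put
\[
\sigma:=1^2+2^2+\dots+m^2=\frac{p^3-p}{24},\qquad \mu:=\sigma+2^{-\delta}(m+1)^2.
\]
We prove the following claim by induction on $r$, for $0\le r\le g-1$.

\begin{quote}
{\it Let $0\le D\le x_{r+1}+\dots+x_{g-1}$, and let $H'\subseteq H$ be a subspace of dimension $3r$. If $B$ is a quotient algebra of $A$ with $\phi_B\in W_D\otimes B$ and $q_B\in H'\otimes B$, then}
\[
\dim_kB\le2^{3g-3-\delta\deg(D)}\cdot\mu^r.
\]
\end{quote}
For $r=g-1$, $D=0$, $H'=H$, and $B=A$, it gives $\dim_kA\le(8\mu)^{g-1}$, which is the proposition.

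Let $r=0$, and put $w:=\dim W_D$. Then $B$ is a quotient of $k[W_D]$ in which all the coefficients of $q$ vanish. These coefficients are quadratic forms, and by Lemma \ref{Lvs} their only common zero on $W_D$ is the origin. The same is then true of $w$ general linear combinations of them. These define a complete intersection of length $2^w$, so $\dim_kB\le2^w\le2^{3g-3-\delta\deg(D)}$.

Let $r>0$. Choose a basis $u_1,\dots,u_{3r}$ of $H'$ whose orders of vanishing at $x_r$ are strictly increasing, and write $q_B=\sum_\nu a_\nu u_\nu$. Each $a_\nu\in B$ is nilpotent, since it comes from an element of degree $2$ in the finite-dimensional graded algebra $A$. Choose a local parameter $t$ and a frame of $\mcE$ at $x_r$, and trivialize $\Omega$ by $dt$. Then $q_B$ becomes an element of $B[[t]]$, and $\phi_B$ becomes a matrix over $B[[t]]$. By \eqref{ECH} and Proposition \ref{Palg}, we have $q_B^m\phi_B=0$ and $q_B^{m+1}=0$.

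Let $I\subseteq B$ be the ideal generated by the entries of $\phi_B$ at $t=0$, and put $B':=B/(a_1,a_2,a_3)$ and $B'':=B'/IB'$. Lemma \ref{Lmon} below gives
\[
\dim_kB\le\sigma\dim_kB'+(m+1)^2\dim_kB''.
\]
With the span of $u_4,\dots,u_{3r}$ in place of $H'$, the induction hypothesis applies to $B'$ with the divisor $D$, and to $B''$ with the divisor $D+x_r$. Therefore
\[
\dim_kB\le2^{3g-3-\delta\deg(D)}\cdot\mu^{r-1}\cdot\bigl(\sigma+2^{-\delta}(m+1)^2\bigr),
\]
which proves the claim.
\end{proof}

It remains to prove the lemma on power series used in the induction step.

\begin{lemma}\label{Lmon}
Let $B$ be a finite-dimensional commutative $k$-algebra. Let $q=\sum_{\nu=1}^na_\nu u_\nu$, where $n\geq3$, the $a_\nu\in B$ are nilpotent, and the $u_\nu\in k[[t]]$ are nonzero of orders $e_1<\dots<e_n$. Let $\phi$ be a matrix over $B[[t]]$, and suppose that $q^m\phi=0$ and $q^{m+1}=0$. Put $B':=B/(a_1,a_2,a_3)$, and let $I\subseteq B$ be the ideal generated by the entries of $\phi(0)$. Then
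\[
\dim_kB\le(1^2+\dots+m^2)\dim_kB'+(m+1)^2\dim_k(B'/IB').
\]
\end{lemma}

\begin{proof}
Rescale so that each $u_\nu$ has lowest coefficient $1$, and write $a,b,c$ for $a_1,a_2,a_3$. We first show that if $N<p$ and $f\in B[[t]]$ satisfies $q^Nf=0$, then
\begin{equation}\label{Erel}
a^ib^{N-i}f(0)\in(a^{i+1}),\qquad b^ic^{N-i}f(0)\in(a,b^{i+1})\qquad(0\le i\le N).
\end{equation}
Write $q=au_1+v$, so that $v=bt^{e_2}+(\text{higher powers of }t)$. Modulo $a^{i+1}$,
\[
0=q^Nf\equiv\sum_{h=0}^i\binom Nh a^hu_1^hv^{N-h}f.
\]
The term of index $h$ is divisible by $t^{he_1+(N-h)e_2}$, and this exponent strictly decreases as $h$ grows. So the coefficient of $t^{ie_1+(N-i)e_2}$ in the sum is $\binom Ni a^ib^{N-i}f(0)$. As $N<p$, the binomial coefficient is invertible, which gives the first relation. The same argument over $B/(a)$ gives the second.

Choose $L$ with $a^L=b^L=c^L=0$, and order the monomials $a^ib^jc^l$ with $0\le i,j,l<L$ lexicographically by $(i,j,l)$. The monomials that come after $a^ib^jc^l$ generate the ideal
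\[
P_{ijl}:=(a^{i+1},\ a^ib^{j+1},\ a^ib^jc^{l+1}).
\]
These ideals give a finite filtration from $B$ to $0$, with successive quotients
\[
G_{ijl}:=\bigl((a^ib^jc^l)+P_{ijl}\bigr)/P_{ijl}.
\]
Each $G_{ijl}$ is cyclic and is killed by $a$, $b$, and $c$, so it is a quotient of $B'$.

Put $s:=j+\max(i,l)$, and let $N$ and $f$ be as above. If $s\geq N$, then $f(0)$ kills $G_{ijl}$. Indeed, if $i+j\geq N$, then multiplying one of the first relations in \eqref{Erel} by a monomial gives $a^ib^jc^lf(0)\in(a^{i+1})$. If $j+l\geq N$, then one of the second relations likewise gives $a^ib^jc^lf(0)\in(a^{i+1},a^ib^{j+1})$.

Taking $N=m+1<p$ and $f=1$ shows that $G_{ijl}=0$ when $s>m$. Taking $N=m$ and letting $f$ run over the entries of $\phi$ shows that $G_{ijl}$ is a quotient of $B'/IB'$ when $s=m$. Finally, at most $(s+1)^2$ triples have a given value of $s$, since such a triple is determined by $(i,l)\in\{0,\dots,s\}^2$. Summing over $s=0,\dots,m$ gives the inequality.
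\end{proof}

\subsection{}

Lemma \ref{Lpts} and Proposition \ref{Pbound} prove \eqref{Epoly}. The main theorem follows by a numerical comparison.

\begin{thm}[= Theorem \ref{TA}]\label{Tmain}
Let $X$ be any smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $p\neq2$, with $p+1>g>1$. Then
\begin{equation}\label{Emain}
\deg(\Ver)\le p^{g-1}\cdot\sum_{\theta=1}^{2p-1}\frac{1}{\sin^{2g-2}(\frac{\pi\theta}{2p})}
\ \left(=\sum_{\zeta^{2p}=1,\ \zeta\ne1}\frac{(-4p\zeta)^{g-1}}{(\zeta-1)^{2g-2}}\right).
\end{equation}
\end{thm}

\begin{proof}
The two expressions agree because $(\zeta-1)^2/\zeta=-4\sin^2(\frac{\pi\theta}{2p})$ for $\zeta=e^{\pi\sqrt{-1}\,\theta/p}$. Put
\[
c_p:=\frac{p^3-p}{3}+\frac{(p+1)^2}{2},\qquad
\lambda_p:=\frac{p}{\sin^2(\frac{\pi}{2p})}>\frac{4p^3}{\pi^2}>\frac{2p^3}{5}.
\]
The terms $\theta=1$ and $\theta=2p-1$ contribute $2\lambda_p^{g-1}$ to the right-hand side of \eqref{Emain}. By \eqref{Epoly}, it suffices to show that $(c_p/\lambda_p)^{g-1}\le2$.

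The ratio $c_p/p^3=\frac13+\frac1{2p}+\frac2{3p^2}+\frac1{2p^3}$ decreases with $p$, and at $p=11$ it equals $\frac{512}{1331}<\frac25$. So $c_p<\lambda_p$ for $p\geq11$. For $p=3,5,7$, we have $c_p=16,58,144$ and $\lambda_p\geq12,50,137$, respectively. Since $g-1\le p-1$, these cases follow from
\[
(16/12)^2<2,\qquad(58/50)^4<2,\qquad(144/137)^6<2.\qedhere
\]
\end{proof}

For $g=2$, the right-hand side of \eqref{Emain} is $(4p^3-p)/3$, whereas that of \eqref{Epoly} has the same leading term as the exact value $(p^3+2p)/3$ for a general curve. In general, the hypothesis $p+1>g$ was used only for $p\le7$. It can be dropped by applying Proposition \ref{Pbound} with $\delta=3$. For this supplement we use one further result, due to Grothendieck \cite[Expos\'e XIII, Corollaire 2.12]{SGA}: every finite quotient of order prime to $p$ of the fundamental group of a closed orientable surface of genus $g$ is the Galois group of a connected \'etale cover of $X$.

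\begin{cor}\label{Call}
For every odd prime $p$ and every $X$ of genus $g>1$,
\[
\deg(\Ver)\le\left(\frac{p^3-p}{3}+\frac{(p+1)^2}{4}\right)^{g-1}\le\frac{p^{g-1}}{\sin^{2g-2}(\frac{\pi}{2p})}.
\]
In particular, \eqref{Emain} holds without the hypothesis $p+1>g$.
\end{cor}

\begin{proof}
The surface group surjects onto a free group of rank $2$. Hence $X$ has a connected \'etale Galois cover $Y$ whose group is the quaternion group $Q_8\subseteq\mr{SL}_2(k)$. Let $\mcE_0$ be the associated rank $2$ bundle, which has trivial determinant. It is stable: a line subbundle of degree $\geq0$ would pull back to a constant $Q_8$-invariant line in $\mcO_Y^{\oplus2}$, but $Q_8$ acts irreducibly on $k^2$.

The representation $\mathfrak{sl}_2$ is the sum of the three nontrivial characters of $Q_8$. So $\mcE nd^0(\mcE_0)$ is the sum of three nontrivial line bundles $\mcL_1,\mcL_2,\mcL_3$ of degree $0$. Each space $H^0(X,\mcL_i\otimes\Omega)$ has dimension $g-1$, so general points $x_1,\dots,x_{g-1}$ impose independent conditions on each of them. Thus, for $\mcE_0$, we have $\dim W_D\le3g-3-3\deg(D)$ whenever $0\le D\le\sum x_i$. By semicontinuity, the same holds for general $\mcE$. Proposition \ref{Pbound} with $\delta=3$ now gives the first inequality.

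For the second, the expression in parentheses equals $12,49,128$ for $p=3,5,7$, and it is less than $c_p$ for every $p$. By the estimates in the proof of Theorem \ref{Tmain}, it is always at most $\lambda_p$.
\end{proof}

\end{document}
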